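\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\SSS}{\mathcal S}
\newcommand{\tww}{\operatorname{tww}}
\newcommand{\cw}{\operatorname{cw}}

\title{Cuts of Rank $r$ Add $\Theta(r)$ to the Degree\\ of a $\chi$-Bounding Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every graph of rank-width $r$ has chromatic number at most $\omega^{2r+1}$, and that the exponent has to be linear in $r$. More generally, gluing graphs that hereditarily satisfy $\chi\le\omega^k$ along cuts of rank $r$ gives $\chi\le\omega^{k+2r+2}$, which is optimal up to the coefficient of $r$. For substitutions we obtain $\omega^{k+2}$, within one of the best exponent. The lower bounds come from graphs of twin-width at most $t$ and chromatic number $\binom{\omega+t-1}{t}$. A similar construction shows that $P_7$-free graphs are not $\chi$-dense, which answers a question of Nguyen and Oum for all paths on at least seven vertices.
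\end{abstract}

\section{Introduction}

Colouring a graph $G$ takes at least $\omega(G)$ colours, and Zykov's construction~\cite{Z} shows that $\chi(G)$ cannot be bounded in terms of $\omega(G)$ in general. For many structured classes such a bound exists, and for several of them it is now known to be polynomial. This paper is about the degree of the polynomial.

\subsection{The degree of a class}

The \emph{degree} of a class of graphs is the infimum of the numbers $d$ such that $\chi=O(\omega^d)$ on the class. It can be infinite for a $\chi$-bounded hereditary class~\cite{BDW}. For $k\geq 1$, let $\PP_k$ be the class of graphs all of whose induced subgraphs satisfy $\chi\le\omega^k$. Every hereditary class of finite degree is contained in some $\PP_k$.

Classes of finite degree are often built from simpler ones by an operation, and one would like to know the cost of the operation. The basic example is the substitution closure $\mathcal C_s$ of a class $\mathcal C$. Chudnovsky, Penev, Scott and Trotignon~\cite{CPST} showed that $(\PP_k)_s\subseteq\PP_{3k+11}$. Bourneuf and Thomass\'e~\cite{BT} lowered the exponent to $2k+3$ and asked for the best one. We determine it up to an additive error of one.

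\begin{theorem}\label{th:sub}
For every $k\ge1$, all graphs of $(\PP_k)_s$ satisfy $\chi\le\omega^{k+2}$. For every integer $k\ge2$, this class has degree at least $k+1$.
\end{theorem}

\subsection{Rank-width and twin-width}

A \emph{hierarchy} of $G$ is a rooted tree whose nodes are non-empty subsets of $V(G)$. The root is $V(G)$, the leaves are the singletons, and every inner node has at least two children, which partition it. The \emph{piece} at an inner node $X$ is the graph on $X$ formed by the edges of $G$ that join different children of $X$. Let $\rho(X)$ be the rank over $\mathbb F_2$ of the adjacency matrix between $X$ and $V(G)\setminus X$. The \emph{rank} of a hierarchy is the largest value of $\rho$ on its nodes. The \emph{rank-width} of $G$ is the least rank of a binary hierarchy, and it is at most the clique-width~\cite{OS}.

Dvo\v r\'ak and Kr\'al'~\cite{DK} proved that hierarchies of bounded rank preserve $\chi$-boundedness. Bonamy and Pilipczuk~\cite{BP} proved that they also preserve finite degree. Their proof uses a factorization theorem for semigroups, and the resulting degree grows at least exponentially with $r$. They also showed that the degree must tend to infinity with the width. Our main result is that the true growth is linear.

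\begin{theorem}\label{th:main}
Let $k,r\geq 1$ be integers. Every graph that has a hierarchy of rank at most $r$ with all pieces in $\PP_k$ satisfies $\chi\le\omega^{k+2r+2}$. The class of these graphs has degree at least $k+\lfloor (r-1)/2\rfloor$.
\end{theorem}

For binary hierarchies the proof gives a structural statement.

\begin{theorem}\label{th:rw}
The edges of a graph of rank-width at most $r$ can be partitioned into $2r+1$ comparability graphs. In particular, $\chi\le\omega^{2r+1}$.
\end{theorem}

Twin-width~\cite{BKTW} is more general than rank-width. For graphs of twin-width $t$, an exponential bound on $\chi$ was proved in~\cite{BGKTW}, a quasi-polynomial one in~\cite{PS}, and a polynomial one in~\cite{BT}. We show that the degree is at least $t$.

\begin{theorem}\label{th:lower}
For all integers $t,w\ge1$ there is a graph of twin-width at most $t$, clique-width at most $2t$, clique number $w$ and chromatic number $\binom{w+t-1}{t}$.
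\end{theorem}

Hence, for $r\geq 2$, the graphs of rank-width at most $r$ and the graphs of clique-width at most $r$ both have degree between $\lfloor r/2\rfloor$ and $2r+1$.

The construction also bears on the approach of Nguyen~\cite{N} to polynomial bounds. A graph $F$ is \emph{$(\varepsilon,\chi)$-dense} if the non-neighbours of each vertex induce a graph of chromatic number less than $\varepsilon\chi(F)$. A hereditary class is \emph{$\chi$-dense} if for every $\varepsilon>0$ there is $\delta>0$ such that each member $G$ has an $(\varepsilon,\chi)$-dense induced subgraph $F$ with $\chi(F)\ge\delta\chi(G)$. Nguyen and Oum~\cite{NO} asked whether excluding an induced path gives a $\chi$-dense class.

\begin{theorem}\label{th:dense}
Neither the $P_7$-free graphs nor the graphs of twin-width at most $2$ form a $\chi$-dense class.
\end{theorem}

\subsection{Overview of the proof}

For Theorem~\ref{th:sub} we group the substituted graphs by clique number, as in~\cite{CPST,BT}. We use the thresholds $\omega/j$ in place of $\omega/2^j$. This allows the substituted graphs of large clique number to reuse the colours of the others.

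For Theorem~\ref{th:main} we replace the given hierarchy by a second one, which separates vertices by their outside neighbours before separating them by position. A rank argument shows that each node of the new hierarchy interferes with few of its ancestors. We can then colour the nodes so that the edges attached to each colour form a graph built by substitutions. The model for this step is the delayed decomposition of~\cite{BT}, in which nodes are coloured by the parity of their depth.

The lower bounds use one operation, which forces a stable set to receive many colours. It is a variant of Zykov's construction. For $w=2$ it is close to the twincut graphs of~\cite{BBDGTT}, which already show that the chromatic number of triangle-free graphs can be linear in their twin-width. Encoding an adversary's choices in a tree is also the idea behind the game graphs of Krawczyk and Walczak~\cite{KW}.

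\subsection{Future directions}

Our results are quantitative or negative, and they fall short of the main qualitative problems of the area. In particular, we do not decide whether graphs with no odd hole, or graphs of bounded mim-width, have finite degree. The exact coefficient of $r$ in Theorem~\ref{th:main} is also open, and so is the question whether $\binom{w+t-1}{t}$ is the largest chromatic number at twin-width $t$ and clique number $w$. Theorem~\ref{th:dense} leaves out $P_5$ and $P_6$.

\section{First operation: Substitution}

Given a graph $Q$ on $\{1,\dots,m\}$ and non-empty graphs $G_1,\dots,G_m$, the graph $Q[G_1,\dots,G_m]$ is obtained from the disjoint union of the $G_i$ by making $G_i$ complete to $G_{i'}$ for every edge $ii'$ of $Q$. The class $\mathcal C_s$ is the smallest class that contains $K_1$ and contains $Q[G_1,\dots,G_m]$ whenever $Q\in\mathcal C$ and all $G_i\in\mathcal C_s$.

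\begin{proposition}\label{prop:sub}
Every graph of $(\PP_k)_s$ satisfies $\chi\le\omega^{k+2}$.
\end{proposition}

\begin{proof}
Put $e=k+2\geq 3$. Let $G=Q[G_1,\dots,G_m]$ with $Q\in\PP_k$, and write $w=\omega(G)$ and $w_i=\omega(G_i)$. By induction, $\chi(G_i)\le w_i^e$. The numbers $w_i$ sum to at most $w$ on every clique of $Q$. For $j\ge1$, let
\[
V_j=\{i:\ w/(j+1)<w_i\le w/j\}.
\]
These sets partition $V(Q)$, and $Q[V_j]$ has clique number at most $j$. Hence $\chi(Q[V_j])\le j^k$, and the union of the $G_i$ with $i\in V_j$ can be coloured with at most $j^k(w/j)^e=w^e/j^2$ colours.

Fix a set of $\lfloor w^e\rfloor$ colours. For $J\ge2$ we have
\[
\sum_{j\ge J}\frac1{j^2}\le\sum_{j\ge J}\frac1{j^2-1/4}=\frac{2}{2J-1}.
\]
For $J=2$ this is less than $1$, so we can colour the unions for $j\ge2$ with pairwise disjoint palettes.

It remains to colour the $G_i$ with $i\in V_1$. As $V_1$ is stable, they can be treated separately. If $i$ has no neighbour in $Q$, all colours are available. Otherwise, let $J\ge2$ be least such that $i$ has a neighbour in $V_J$. Then $w_i<wJ/(J+1)$, and the neighbours of $G_i$ use at most $2w^e/(2J-1)$ colours. So enough colours remain if
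\[
\Big(\frac J{J+1}\Big)^3+\frac2{2J-1}\le1 .
\]
This is equivalent to $4J^3\ge3J^2+7J+3$, which holds for all $J\ge2$.
\end{proof}

It is shown in~\cite{BT} that every graph in the delayed extension of a hereditary class $\mathcal C$ is an edge union of two graphs of $\mathcal C_s$. So the delayed extension of $\PP_k$ satisfies $\chi\le\omega^{2k+4}$.

\section{Second operation: Cuts of bounded rank}

We use two standard facts. The chromatic number of an edge union is at most the product of the chromatic numbers. A comparability graph, that is, a graph with a transitive orientation, satisfies $\chi=\omega$.

Let $\TT$ be a hierarchy of $G$. An edge \emph{belongs} to the smallest node containing both its ends. For a set $\SSS$ of inner nodes, let $G_\SSS$ be the spanning subgraph of $G$ formed by the edges that belong to nodes of $\SSS$. A vertex is \emph{mixed} on a set not containing it if it has both a neighbour and a non-neighbour there. A proper ancestor $N$ of a node $P$ \emph{disturbs} $P$ if some vertex of $N$, outside the child of $N$ containing $P$, is mixed on $P$.

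\begin{lemma}\label{lem:nodes}
Let $\SSS$ be a set of inner nodes of $\TT$, none of which disturbs another.
\begin{enumerate}
\item If every node of $\SSS$ has two children, then $G_\SSS$ is a comparability graph.
\item If the piece at every node of $\SSS$ is in $\PP_k$, then $G_\SSS\in(\PP_k)_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, order the two children of each node of $\SSS$, and orient its edges from the first child to the second. Consider arcs $u\to v$ and $v\to z$, belonging to $N$ and $N'$ respectively. Both nodes contain $v$, so one contains the other. They are distinct, since $v$ is in the second child of $N$ and in the first child of $N'$.

If $N'\subset N$, then $N'$ lies in the second child of $N$. The vertex $u$ is not mixed on $N'$ and is adjacent to $v$, so $u\to z$ is an arc belonging to $N$. If $N\subset N'$, then $N$ lies in the first child of $N'$. The vertex $z$ is not mixed on $N$ and is adjacent to $v$, so $u\to z$ is an arc belonging to $N'$. The orientation is therefore transitive.

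For the second statement, we show by induction that $G_\SSS[N]\in(\PP_k)_s$ for every $N\in\SSS$. Partition $N$ into the maximal nodes of $\SSS$ properly contained in it and the remaining singletons. Every edge of $G_\SSS$ between two of these parts belongs to $N$. Since $N$ disturbs no part, any two parts are complete or anticomplete to each other in $G_\SSS$. The quotient is obtained by keeping one vertex of each part, so it is an induced subgraph of the piece at $N$. This proves the claim for $N$. Finally, $G_\SSS$ is a disjoint union of such graphs and isolated vertices, and edgeless graphs are in $\PP_k$.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $\RR$ be a hierarchy of $G$ of rank at most $r$. Then the edges of $G$ can be partitioned into $2r$ comparability graphs and a graph $G_0$ with the following properties. If $\RR$ is binary, then $G_0$ is a comparability graph. If all pieces of $\RR$ are in $\PP_k$, then $G_0\in(\PP_k)_s$.
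\end{proposition}

\begin{proof}
Fix an ordering of $V(G)$. We put a sequence of questions to each vertex $v$. There is one \emph{round} for each inner node $X$ of $\RR$ containing $v$, from the root downwards. Round $X$ starts with the \emph{side question}: which child $Y$ of $X$ contains $v$? It continues with the \emph{adjacency questions}: for each $y\in X\setminus Y$ in turn, is $v$ adjacent to $y$?

Each question is determined by the previous answers, and the side questions identify $v$. So the vertices of any set $N$ with $|N|\ge2$ receive the same questions up to a first one on which they do not all agree. We define a hierarchy $\TT$ by starting from $V(G)$ and splitting each such node $N$ according to the answers to this question. We call $N$ a \emph{side node} or an \emph{adjacency node}, of round $X$, according to the question that splits it. Adjacency nodes have two children. A node is split by a later question than its proper ancestors.

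Every vertex outside $X$ is the subject of an adjacency question before round $X$. This gives the following property.
\begin{equation}\label{eq:star}
\text{A node of round $X$ lies in $X$, and no vertex outside $X$ is mixed on it.}
\end{equation}

\begin{claim}\label{cl:side}
No side node disturbs another.
\end{claim}

Let $P$ be a side node of round $X$, and let the side node $N$ be a proper ancestor of $P$. Then $N$ is of an earlier round, so the children of $N$ that do not contain $P$ are disjoint from $X$. By~\eqref{eq:star}, $N$ does not disturb $P$.

\begin{claim}\label{cl:tri}
Let $W$ be a node of $\RR$ and let $p\in W$. Let $N_1\supsetneq\dots\supsetneq N_m$ be adjacency nodes containing $p$, split by questions about vertices $y_1,\dots,y_m\notin W$. Suppose that, for each $i$, the child of $N_i$ not containing $p$ has a vertex $z_i\in W$. Then $m\le r$.
\end{claim}

For $v\in W$, let $a(v)\in\mathbb F_2^m$ record the adjacency of $v$ to $y_1,\dots,y_m$. The vertices $z_i$ and $p$ are in different children of $N_i$, and in the same child of $N_j$ for every $j<i$. So $a(z_i)+a(p)$ has a $1$ in position $i$ and a $0$ in all earlier positions. These $m$ vectors are independent, and hence $m\le\rho(W)\le r$.

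\begin{claim}\label{cl:adj}
Every adjacency node $P$ is disturbed by at most $2r-1$ adjacency nodes.
\end{claim}

Let $X$ be the round of $P$, let $Y$ be the child of $X$ containing $P$, and fix $p\in P$. By~\eqref{eq:star}, an adjacency node that disturbs $P$ has a vertex of $X$ in its child not containing $p$. Those of an earlier round are split by questions about vertices outside $X$. By Claim~\ref{cl:tri} with $W=X$, there are at most $r$ of them. Those of round $X$ are contained in $Y$ and are split by questions about vertices outside $Y$, and the same is true of $P$. Applying Claim~\ref{cl:tri} with $W=Y$ to them together with $P$, we see that there are at most $r-1$ of them. This proves Claim~\ref{cl:adj}.

\medskip
Going from the root downwards, we can now give each adjacency node one of $2r$ colours, different from the colours of the adjacency nodes that disturb it. By Lemma~\ref{lem:nodes}, each colour defines a comparability graph. (If $r=0$, Claim~\ref{cl:tri} shows that there is no adjacency node.)

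Let $G_0$ consist of the edges belonging to side nodes. If $\RR$ is binary, every side node has two children. In general, the piece at a side node of round $X$ is an induced subgraph of the piece of $\RR$ at $X$. Both properties of $G_0$ thus follow from Claim~\ref{cl:side} and Lemma~\ref{lem:nodes}.
\end{proof}

All graphs of this partition have clique number at most $\omega(G)$. Theorem~\ref{th:rw} follows, and so does the upper bound of Theorem~\ref{th:main}, by Proposition~\ref{prop:sub}.

\section{Third operation: Branching}

Let $H$ and $L$ be non-empty graphs, and let $n=\chi(H)$. We define graphs $B_0,\dots,B_n$, whose vertices are either \emph{terminal} or \emph{inner}. The graph $B_0$ is $L$, with all vertices terminal. To form $B_{i+1}$, take a copy of $H$, whose vertices are inner. For each vertex $x$ of this copy, add a new copy $B^x$ of $B_i$, and join $x$ to all terminals of $B^x$. We set $H\ltimes L=B_n$.

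The inner vertices of $H\ltimes L$ induce a disjoint union of copies of $H$, and the terminals induce a disjoint union of copies of $L$. Each copy of $L$ is complete to a stable set of $n$ inner vertices, and has no other neighbours.

\begin{lemma}\label{lem:chi}
We have $\omega(H\ltimes L)=\max(\omega(H),\omega(L)+1)$ and $\chi(H\ltimes L)=\chi(H)+\chi(L)$.
\end{lemma}

\begin{proof}
The clique number and the upper bound on $\chi$ follow from the description above. For the lower bound, fix a proper colouring. Pick a vertex $x_1$ in the top copy of $H$. Given $x_1,\dots,x_i$ with $i<n$, pick in the top copy of $H$ in $B^{x_i}$ a vertex $x_{i+1}$ whose colour differs from those of $x_1,\dots,x_i$. This is possible since $\chi(H)>i$. Then $B^{x_n}$ is a copy of $L$ that is complete to $n$ vertices of distinct colours.
\end{proof}

We recall that a \emph{contraction sequence} starts from the partition of the vertex set into singletons and merges two parts at a time until one is left. Two parts form a \emph{red pair} if they are neither complete nor anticomplete to each other. The twin-width $\tww(G)$ is the least $t$ such that, in some contraction sequence, every part is in at most $t$ red pairs at all times.

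\begin{lemma}\label{lem:tww}
We have $\tww(H\ltimes L)\le\max(\tww(H)+1,\tww(L),3)$. If $H$ is complete, then $\tww(H\ltimes L)\le\max(\tww(L),2)$.
\end{lemma}

\begin{proof}
We proceed in phases $0,\dots,n$. In phase $i$, each copy $B$ of $B_i$ is contracted to one part of terminals and, if $i\geq 1$, one part of inner vertices. Terminals are never merged with inner vertices. The outside neighbours of $B$ are still singletons, complete to the terminals of $B$ and anticomplete to its inner vertices. So no red pair leaves $B$. In phase $0$ we follow an optimal sequence for $L$.

Consider a copy of $B_{i+1}$ in phase $i+1$. For a subset $X$ of its top copy of $H$, let $I_X$ and $Z_X$ be the sets of inner and of terminal vertices of $\bigcup_{x\in X}B^x$. We ignore $I_X$ when it is empty. We follow an optimal sequence for $H$, keeping the three parts $X,I_X,Z_X$ for each current part $X$ of $H$. Besides the red pairs of $H$, only the pairs $\{X,Z_X\}$ and $\{I_X,Z_X\}$ can be red.

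When the sequence for $H$ merges $X$ and $X'$, we merge $I_X$ with $I_{X'}$, then $Z_X$ with $Z_{X'}$, and then $X$ with $X'$. Each part of $H$ is always in at most one red pair more than in $H$, and every other part is in at most three red pairs.

If $H$ is complete, we exchange the last two merges. Then $H$ has no red pairs, and the set $X\cup X'$ is red only to $Z_X$ and $Z_{X'}$. Each of the latter is red only to $X\cup X'$ and $I_X\cup I_{X'}$. So every part is in at most two red pairs.

The phase ends by merging $V(H)$ with $I_{V(H)}$. After phase $n$, we merge the two remaining parts.
\end{proof}

The clique-width $\cw(G)$ is the least number of labels needed to build $G$ from labelled vertices using three operations: disjoint union, joining two distinct labels completely, and renaming a label.

\begin{lemma}\label{lem:cw}
We have $\cw(H\ltimes L)\le\max(\cw(H)+2,\cw(L))$.
\end{lemma}

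\begin{proof}
Take an expression for $H$ and two further labels $\iota$ and $\tau$. We build each $B_i$ with its inner vertices labelled $\iota$ and its terminals labelled $\tau$. For $B_0$, build $L$ and rename all labels to $\tau$. For $B_{i+1}$, follow the expression for $H$. Whenever it creates a vertex $x$, add a copy of $B_i$ at once and join the label of $x$ to $\tau$. At the end, rename the labels used for $H$ to $\iota$.
\end{proof}

\section{Lower bounds on the degree}

Define $G_{1,w}=K_w$ and $G_{t,1}=K_1$, and for $t,w\ge2$ let
\[
G_{t,w}=G_{t-1,w}\ltimes G_{t,w-1}.
\]
Put $b(t,w)=\binom{w+t-1}{t}$, the number of non-decreasing sequences of length $t$ on $w$ symbols. We have $b(1,w)=w$, $b(t,1)=1$ and $b(t,w)=b(t-1,w)+b(t,w-1)$. Moreover $w^t/t!\le b(t,w)\le w^t$, and the last inequality is strict when $t,w\ge2$.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We use induction on $t+w$. Lemma~\ref{lem:chi} gives $\omega(G_{t,w})=w$ and $\chi(G_{t,w})=b(t,w)$. Complete graphs have twin-width $0$ and clique-width at most $2$. Lemma~\ref{lem:cw} then gives $\cw(G_{t,w})\le2t$. Lemma~\ref{lem:tww} gives $\tww(G_{t,w})\le t$, using its second statement for $t=2$ and its first for $t\ge3$.
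\end{proof}

For the other lower bounds we need to control the induced subgraphs.

\begin{lemma}\label{lem:her}
Every non-empty induced subgraph $F$ of $G_{t,w}$ satisfies $\chi(F)\le b(t,\omega(F))$. In particular, $G_{t,w}\in\PP_t$.
\end{lemma}

\begin{proof}
We use induction on $t+w$. We may assume that $t,w\ge2$, that $F$ is connected, and that $u=\omega(F)\ge2$. If $F$ lies in one terminal copy of $G_{t,w-1}$, we are done by induction. Otherwise, every terminal copy that meets $F$ is complete to a vertex of $F$, so the terminals of $F$ contain no clique of size $u$. By induction they need at most $b(t,u-1)$ colours, and the inner vertices need at most $b(t-1,u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
The upper bound is Proposition~\ref{prop:sub}. Let $k,w\ge2$. By Lemma~\ref{lem:her}, an induced subgraph of $G_{k,w}\ltimes K_1$ with clique number $u\ge2$ has chromatic number at most $b(k,u)+1\le u^k$. Hence $G_{k,w}\ltimes K_1\in\PP_k$. Substituting $G_{k+1,w-1}$ for each of its terminals gives $G_{k+1,w}$. By induction on $w$, all graphs $G_{k+1,w}$ are in $(\PP_k)_s$, which therefore has degree at least $k+1$.
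\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Only the lower bound remains. Let $\rho^*(X)\geq\rho(X)$ be the rank of the matrix defining $\rho(X)$ after adding an all-ones column. We show by induction on $t+w$ that, for $t\ge0$, the graph $G_{k+t,w}$ has a hierarchy with pieces in $\PP_k$ and with $\rho^*\le2t+1$ on all nodes. Taking $t=\lfloor(r-1)/2\rfloor$ then finishes the proof.

If $t=0$ or $w=1$, use only the root and the singletons, and apply Lemma~\ref{lem:her}. Otherwise $G_{k+t,w}=H\ltimes L$, where $H$ and $L$ have suitable hierarchies with $\rho^*\le2t-1$ and $\rho^*\le2t+1$ respectively.

In each copy of $L$, use the hierarchy of $L$. The copy is a module, so the values of $\rho^*$ do not change. In each copy of $B_{i+1}$, every node $X$ of the hierarchy of $H$ gives the node
\[
\widehat X=X\cup\bigcup_{x\in X}V(B^x).
\]
For $X=\{x\}$, the children of $\widehat X$ are $\{x\}$ and $V(B^x)$. Up to isolated vertices, the new pieces are pieces of $H$ or stars, so they are in $\PP_k$.

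In the matrix defining $\rho^*(\widehat X)$, the rows of $X$ span a space of dimension at most $2t-1$. The other inner vertices of $\widehat X$ all have the same row, and so do its terminals. Hence $\rho^*(\widehat X)\le2t+1$.
\end{proof}

\section{Dense induced subgraphs}

We finish with Theorem~\ref{th:dense}. Let $A$ be a graph, and let $C$ be a non-empty stable set of $A$ in which every vertex has a stable neighbourhood. Put $q=\chi(A-C)$. Suppose that, for some $m\geq 1$, every proper colouring of $A-C$ uses at least $m$ colours on the neighbourhood of some vertex of $C$. Let $A_0=K_1$, and let $A_{s+1}$ be obtained from $A$ by substituting $A_s$ for each vertex of $C$.

\begin{lemma}\label{lem:dense}
Every $(\frac12,\chi)$-dense induced subgraph $F$ of $A_q$ satisfies $\chi(F)\le\frac4m\chi(A_q)$.
\end{lemma}

\begin{proof}
The hypothesis gives $\chi(A_{s+1})\ge m+\chi(A_s)$, so $\chi(A_q)\ge qm$.

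Fix $\theta>0$, and let $F$ be an induced subgraph of $A_s$ in which the non-neighbours of each vertex have chromatic number less than $\theta$. We show by induction on $s$ that $\chi(F)\le s+q+\theta$. This is clear for $s=0$.

For $s\geq 1$, suppose that some substituted copy $M$ of $A_{s-1}$ meets $F$ and is complete to $F-M$. Then $F-M$ is stable, and we apply induction to $F\cap M$. Otherwise, each substituted copy meeting $F$ is anticomplete to a vertex of $F$ outside it. These copies are pairwise anticomplete, so together they contribute fewer than $\theta$ colours. The rest of $F$ needs at most $q$.

Taking $s=q$ and $\theta=\chi(F)/2$ gives $\chi(F)\le4q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
By Lemma~\ref{lem:dense}, it suffices to find, for arbitrarily large $m$, a pair $(A,C)$ as above with $A_q$ in the class.

For twin-width, take $A=K_m\ltimes K_1$ and let $C$ be its set of terminals. The hypothesis holds by the proof of Lemma~\ref{lem:chi}. Since $A_{s+1}=K_m\ltimes A_s$, all $A_s$ have twin-width at most $2$ by Lemma~\ref{lem:tww}.

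For paths, take a complete binary tree with $m$ levels, and make two nodes adjacent when they are incomparable. For each leaf, add to $C$ a vertex whose neighbours are the nodes on the path from the root to this leaf. These neighbourhoods are stable.

In a proper colouring, the two subtrees below a node are complete to each other, so one of them avoids the colour of that node. Starting at the root and always moving into such a subtree, we find a path to a leaf with $m$ distinct colours.

It remains to show that $A$ is $P_7$-free. Then so are all $A_s$, because $P_7$ has no non-trivial module. We use the following observation: a node that is comparable with two incomparable nodes is an ancestor of both. Call an edge of $A$ \emph{internal} if both its ends are nodes of the tree, and \emph{external} otherwise.

Two internal edges $xy$ and $zz'$ cannot be anticomplete, since $z$ and $z'$ would both be ancestors of $x$, and hence comparable. Two external edges $xc$ and $zc'$, with $c,c'\in C$, cannot be anticomplete either. Indeed, $x$ and $z$ would be comparable, and the higher one would be adjacent to both $c$ and $c'$.

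In an induced $P_7$ with consecutive edges $e_1,\dots,e_6$, the edges $e_i$ and $e_j$ are anticomplete whenever $j\ge i+3$. So $e_1,e_2,e_3$ are of one kind and $e_4,e_5,e_6$ are of the other. We thus get an induced path $v_1v_2v_3v_4$ on nodes of the tree. By the observation, $v_1$ is an ancestor of $v_3$ and $v_4$, while $v_4$ is an ancestor of $v_1$ and $v_2$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} M. Bonamy and M. Pilipczuk. Graphs of bounded cliquewidth are polynomially $\chi$-bounded. \emph{Advances in Combinatorics}, 2020:8.

\bibitem{BBDGTT} \'E. Bonnet, R. Bourneuf, J. Duron, C. Geniet, S. Thomass\'e and N. Trotignon. A tamed family of triangle-free graphs with unbounded chromatic number. Preprint, 2023.

\bibitem{BGKTW} \'E. Bonnet, C. Geniet, E. J. Kim, S. Thomass\'e and R. Watrigant. Twin-width III: Max Independent Set, Min Dominating Set, and Coloring. \emph{ICALP 2021}, 35:1--35:20.

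\bibitem{BKTW} \'E. Bonnet, E. J. Kim, S. Thomass\'e and R. Watrigant. Twin-width I: Tractable FO model checking. \emph{J. ACM}, 69(1), 2021.

\bibitem{BT} R. Bourneuf and S. Thomass\'e. Bounded twin-width graphs are polynomially $\chi$-bounded. \emph{Advances in Combinatorics}, 2025:2.

\bibitem{BDW} M. Bria\'nski, J. Davies and B. Walczak. Separating polynomial $\chi$-boundedness from $\chi$-boundedness. \emph{Combinatorica}, 44(1):1--8, 2024.

\bibitem{CPST} M. Chudnovsky, I. Penev, A. Scott and N. Trotignon. Substitution and $\chi$-boundedness. \emph{J. Combin. Theory Ser. B}, 103(5):567--586, 2013.

\bibitem{DK} Z. Dvo\v r\'ak and D. Kr\'al'. Classes of graphs with small rank decompositions are $\chi$-bounded. \emph{European J. Combin.}, 33(4):679--683, 2012.

\bibitem{KW} T. Krawczyk and B. Walczak. On-line approach to off-line coloring problems on graphs with geometric representations. \emph{Combinatorica}, 37:1139--1179, 2017.

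\bibitem{N} T. H. Nguyen. Polynomial $\chi$-boundedness for excluding $P_5$. arXiv:2512.24907.

\bibitem{NO} T. H. Nguyen and S. Oum. Ramsey-type $\chi$-bounds for $\chi$-bounded graph classes. arXiv:2605.08848.

\bibitem{OS} S. Oum and P. Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B}, 96(4):514--528, 2006.

\bibitem{PS} M. Pilipczuk and M. Soko\l{}owski. Graphs of bounded twin-width are quasi-polynomially $\chi$-bounded. \emph{J. Combin. Theory Ser. B}, 161:382--406, 2023.

\bibitem{Z} A. A. Zykov. On some properties of linear complexes. \emph{Amer. Math. Soc. Transl.}, 79:163--188, 1952.

\end{thebibliography}

\end{document}
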